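# The range of comparison for algebraic and Real K-theory

Claude

*Autonomous unpublished manuscript*

Let $V$ be a quasiprojective variety of dimension $d$ over $\mathbb R$. Its complex points form a Real space in Atiyah's sense [A], and Karoubi and Weibel constructed natural maps
$$\alpha_n\colon K_n(V;\mathbb Z/m)\to KR^{-n}(V(\mathbb C);\mathbb Z/m).$$
Their main theorem [KW, 4.8] says that $\alpha_n$ is bijective for $n\ge d$ when $V$ is smooth and $m=2^\nu$. The best general result is due to Karoubi, Schlichting and Weibel [KSW], building on [RØ]: for all $V$ and $m$, the map is bijective for $n\ge d-1$ and injective for $n=d-2$. No better bound can be given in terms of $d$ alone (see A.1).

Our purpose is to replace $d$ by smaller invariants. Let a connected linear algebraic group $G$ over $\mathbb R$ act on $V$. Write $r$ for its rank and $W$ for its Weyl group, both taken over $\mathbb C$. Let $\mu$ be the largest number of parameters in a family of $G$-orbits in $V_{\mathbb C}$, and $e$ the corresponding number for a maximal unipotent subgroup of $G_{\mathbb C}$. For smooth $V$ and every $m$, we prove that $\alpha_n$ is bijective as soon as
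$$n\ge\min(e,\ \mu+3r-1).$$
The bound drops to $e-1$ if $G$ is quasi-split or $m$ is odd, to $\mu+r-1$ if $m$ is prime to $|W|$, and to $r$ if there are finitely many orbits (see 4.1). These three bounds, and the bound $e$, are best possible. For reductive $G$, the bounds in terms of $e$ also hold for singular $V$.

The trivial group gives back the theorem of [KSW]. In general $d$ may exceed $\mu$ by $\dim G$, which is quadratic in $r$ for the classical groups. For the compact group $E_8$, viewed as a real variety, the range $n\ge247$ becomes $n\ge8$.

We also settle, with no group action, whether a range for $V_{\mathbb C}$ descends to $V$. Surjectivity descends with a loss of two degrees, and this loss is optimal (6.1). Injectivity does not descend with any bounded loss (A.4).

The best statement one could hope for in terms of $\mu$ and $r$ is $n\ge\mu+r$ for every $m$. We have not proved it at the primes dividing $|W|$ when $\mu>0$. In 4.3 we show that, up to an additive constant, it is equivalent to a Quillen–Lichtenbaum theorem for all division algebras, with a range independent of the index.

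The closest earlier work is that of Addington and Elmanto [AE], who study the optimal range for individual complex varieties; our invariant $\lambda$ is a $p$-primary version of theirs. Krishna [Kr] compares the *equivariant* K-theories for actions of connected complex groups. We take the use of the anisotropic conic from [KW]. Section 3 adapts the methods of Panin [Pa] and Merkurjev [Me].

The main new ingredient is theorem 5.1. It splits the division algebras attached to a homogeneous space by unirational varieties of dimension linear in $r$. Its proof uses the reduction to finite stabilizers found in [Sp] and [CGR], and a cross-section argument modelled on Steinberg's [St1].

## §1. The Lichtenbaum–Quillen dimension

A variety is a reduced quasiprojective scheme. We write $\mathbf K$ for nonconnective K-theory and $\mathbf K'$ for the K-theory of coherent sheaves. The $\alpha_n$ come from a natural map of ring spectra $\alpha\colon\mathbf K(V)\to\mathbf{KR}(V(\mathbb C))$; see [KW, §1]. The only comparison theorem we use is the following.

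**Theorem 1.1** ([KSW, 3.1]). *For every real variety of dimension $d$ and every $m$, the map $\alpha_n$ is bijective for $n\ge d-1$ and injective for $n=d-2$.*

Fix a prime $p$. Let $E\to E_{KU}$ denote Bousfield localization with respect to $KU$. It is exact and commutes with homotopy colimits [Bo]. Write $C(E)$ for the cofiber of $E/p\to E_{KU}/p$, and set
$$\lambda(E)=2+\sup\{n:\pi_nC(E)\ne0\}.$$
For a scheme or ring $X$ we abbreviate $\lambda(\mathbf K(X))$ to $\lambda(X)$.

Since $E/p^\nu$ is an iterated extension of copies of $E/p$, we have $\lambda(E)\le c$ exactly when, for all $\nu$, the map $\pi_n(E/p^\nu)\to\pi_n(E_{KU}/p^\nu)$ is bijective for $n\ge c-1$ and injective for $n=c-2$.

The condition $\lambda\le c$ passes to retracts, wedges, filtered colimits, extensions and homotopy pullbacks. Suspension raises $\lambda$ by one. For a cofiber sequence $E'\to E\to E''$,
$$\lambda(E'')\le\max\{\lambda(E),\lambda(E')+1\},\quad\text{with equality if }\lambda(E')>\lambda(E).\tag{1.2}$$

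**Lemma 1.3.** *(a) For a real variety $V$, the map $\alpha/p^\nu$ is the $KU$-localization of $\mathbf K(V)/p^\nu$. Hence $\lambda(V)\le c$ if and only if, for all $m=p^\nu$, the map $\alpha_n$ is bijective for $n\ge c-1$ and injective for $n=c-2$.*

*(b) If $F$ is a finitely generated field over $\mathbb R$, of transcendence degree $\operatorname{td}F$, then $\lambda(F)\le\operatorname{td}F$.*

*Proof:* The spectrum $\mathbf{KR}(V(\mathbb C))$ is a $KO$-module, so it is $KU$-local. By 1.1, the cofiber of $\alpha/p^\nu$ is bounded above, with $p$-primary torsion homotopy groups. Such a spectrum is $KU$-acyclic, because $KU\wedge H\mathbb Z/p=0$. This proves (a). For (b), apply 1.1 to the affine models of $F$ and pass to the colimit. ∎

**Lemma 1.4.** *Let $D$ be a central simple algebra over a field $F$ as in 1.3(b). Let $F_1/F$ be finite of degree prime to $p$, and let $Y$ be a geometrically unirational $F_1$-variety. If the index of $D_{F_1(Y)}$ is prime to $p$, then $\lambda(D)\le\operatorname{td}F+\dim Y$.*

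*Proof:* After a further extension of degree prime to $p$, the index of $D_{F_1}$ is a power of $p$, so $D_{F_1(Y)}$ is split. The transfer gives $\lambda(D)\le\lambda(D_{F_1})$.

We may take $Y$ smooth and projective. Unirationality gives $R\Gamma(Y,\mathcal O)=F_1$, so $\mathbf K(D_{F_1})$ is a retract of the K-theory of $D\otimes\mathcal O_Y$. Since $\operatorname{Br}(Y)$ injects into $\operatorname{Br}F_1(Y)$, the latter spectrum is $\mathbf K(Y)$. The coniveau filtration and 1.3(b) give $\lambda(Y)\le\operatorname{td}F+\dim Y$. ∎

## §2. Families of orbits

Let $Q$ be the real conic $x^2+y^2+z^2=0$. By the theorems of Witt and Tsen, every finite extension of $\mathbb R(Q)$ has trivial Brauer group. By Steinberg's theorem, every connected linear group over $\mathbb R(Q)$ is therefore quasi-split. See [Se, II.3 and III.2].

**Lemma 2.1.** *For a smooth real variety $V$,*
$$\lambda(V)\le\max\{\lambda(V_{\mathbb C}),\lambda(V_{\mathbb R(Q)})\}.$$
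*If $p$ is odd then $\lambda(V)\le\lambda(V_{\mathbb C})$.*

*Proof:* Since $R\Gamma(Q,\mathcal O)=\mathbb R$, the spectrum $\mathbf K(V)$ is a retract of $\mathbf K(V\times Q)$. All closed points of $Q$ are complex, so localization gives a cofiber sequence
$$\textstyle\bigvee\mathbf K(V_{\mathbb C})\to\mathbf K(V\times Q)\to\mathbf K(V_{\mathbb R(Q)}).$$
The second assertion follows from the transfer for $\mathbb C/\mathbb R$. ∎

Let a connected linear group $H$ act on a variety $X$ over a field $k$ of characteristic zero. The *modality* of the action is $\max_s(\dim X_s-s)$, where $X_s\subset X_{\bar k}$ is the union of the orbits of dimension $s$. It is unchanged by field extension. The numbers $\mu$ and $e$ are the modalities on $V_{\mathbb C}$ of $G_{\mathbb C}$ and of a maximal unipotent subgroup $U$.

For any linear group $H$, write $\mathbf K'(H,X)$ for the K-theory of equivariant coherent sheaves. From [Th] we use localization, the projective bundle theorem, homotopy invariance for torsors under vector bundles, and the equivalence $\mathbf K'(H,X\times H/H_1)\simeq\mathbf K'(H_1,X)$. The last two imply
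$$\mathbf K'(R\rtimes H_1,X)\simeq\mathbf K'(H_1,X)\quad\text{for unipotent }R.\tag{2.2}$$

A homogeneous space is not required to have a rational point.

**Lemma 2.3.** *Let $H$ be connected, and let its action on $X$ have modality at most $q$. Let $O$ run over the homogeneous spaces of $H_F$, where $F/k$ is finitely generated of transcendence degree at most $q$. Then*
$$\lambda(\mathbf K'(X))\le\sup_O\lambda(\mathbf K'(O)),\qquad
\lambda(\mathbf K'(H,X))\le\sup_O\lambda(\mathbf K'(H_F,O)).$$

*Proof:* By Rosenlicht's theorem [Ro], some nonempty irreducible $H$-stable open subset of $X$ has a geometric quotient $Z$. We have $\dim Z\le q$, and the generic fiber $O$ is a homogeneous space over $F=k(Z)$. It is the limit of the inverse images $X_i$ of the nonempty affine open subsets of $Z$. Localization gives a cofiber sequence
$$\operatorname{colim}_i\mathbf K'(H,X-X_i)\to\mathbf K'(H,X)\to\mathbf K'(H_F,O),$$
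and likewise without $H$. Now use noetherian induction. ∎

**Proposition 2.4.** *Let $V$ be a smooth real $G$-variety. If $G$ is quasi-split over a finitely generated field $k\supset\mathbb R$, then $\lambda(V_k)\le\operatorname{td}k+e$.*

*Proof:* Apply the first inequality of 2.3 to the unipotent radical of a Borel subgroup of $G_k$. In characteristic zero, a homogeneous space of a unipotent group over $F$ has a rational point and is an affine space. Thus $\mathbf K'(O)\simeq\mathbf K(F)$, and 1.3(b) applies. ∎

## §3. Forgetting the action

In this section $V$ is a smooth real $G$-variety. We show that passing from equivariant to ordinary K-theory raises $\lambda$ by at most $r$.

*Reduction 3.0.* Choose a Levi decomposition of $G$. Every real torus is isogenous to a product of copies of $\mathbb G_m$ and $SO_2$. Replacing $G$ by a finite cover changes none of $r,W,\mu$, so we may assume
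$$G=R\rtimes P,\qquad P=G'\times\mathbb G_m^a\times SO_2^b,$$
with $R$ unipotent and $G'$ semisimple and simply connected. After composing with the squaring map of $SO_2^b$, we may also assume that $\{\pm1\}^b$ acts trivially on $V$.

Let $k$ be $\mathbb C$ or $\mathbb R(Q)$, and put $k'=k(\sqrt{-1})$. Choose a maximal torus and Borel subgroup $T'\subset B'$ of $G'_k$, and set $T=T'\times\mathbb G_m^a\times SO_2^b$. The torus $T'$ splits over $k'$, and $\operatorname{Gal}(k'/k)$ permutes the fundamental weights. Hence $T'$ is a product of copies of $\mathbb G_m$ and $R_{k'/k}\mathbb G_m$. For $H\subset G_k$ put
$$\lambda^H=\max\{\lambda(\mathbf K'(H,V_k)),\ \lambda(\mathbf K'(H_{k'},V_{k'}))\}.$$

**Lemma 3.1.** $\lambda^T\le\lambda^G$.

*Proof:* Put $\mathcal B=G'_k/B'$. By (2.2), we have $\lambda^G=\lambda^P$ and $\mathbf K'(T,V_k)\simeq\mathbf K'(P,V_k\times\mathcal B)$. We shall decompose the diagonal of $\mathcal B$.

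Over $k'$, the representation ring $R(T')$ is free over $R(G')$ on Steinberg's basis $\{x_w\}_{w\in W}$ [St2]. The formula defining this basis involves only the based root system, so $\operatorname{Gal}(k'/k)$ permutes it. By [KL, 1.6], the external product is an isomorphism
$$R(T')\otimes_{R(G')}R(T')\cong K_0(G',\mathcal B\times\mathcal B)\quad\text{over }k'.$$
Thus $[\mathcal O_\Delta]=\sum_w x_w\boxtimes y_w$ over $k'$, for unique $y_w$. By uniqueness, the Galois group permutes the $y_w$ as it permutes the $x_w$.

Let $k_w\subset k'$ be the field of definition of $w$. A Galois-invariant virtual character of a torus is defined over the ground field, so $x_w$ and $y_w$ are defined over $k_w$. We claim that
$$[\mathcal O_\Delta]=\sum_w\operatorname{tr}_{k_w/k}(x_w\boxtimes y_w)\quad\text{over }k,\tag{3.1.1}$$
where $w$ runs over representatives of the Galois orbits.

The two sides agree over $k'$. It therefore suffices to show that base extension is injective on $K_0(G',\mathcal B\times\mathcal B)=K_0(T',\mathcal B)$. Filter $\mathcal B$ by Galois orbits of Bruhat cells. Each stratum is a linear representation of $T'$ over $k$ or $k'$, so base extension is injective on its equivariant $K_0$. Over $k'$ the localization sequences are short exact on $K_0$, since the classes of the Schubert varieties form an $R(T')$-basis. Induction along the filtration proves the claim.

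Equivariant classes on $\mathcal B\times\mathcal B$ act as correspondences on $\mathbf K'(P,V_k\times\mathcal B)$, and the diagonal acts as the identity. By base change and the projection formula, the term of (3.1.1) indexed by $w$ factors through $\mathbf K'(P,V_{k_w})$. Hence $\mathbf K'(T,V_k)$ is a retract of $\bigvee_w\mathbf K'(P,V_{k_w})$. The same argument applies over $k'$. ∎

**Lemma 3.2.** $\lambda(V_k)\le\lambda^T+r$.

*Proof:* Consider the following linear actions on a projective line:

- $\mathbb G_m$ acts by $\operatorname{diag}(t,1)$, with trivial generic stabilizer;
- for $k'\ne k$, the torus $R_{k'/k}\mathbb G_m$ acts on $\mathbb P(k')$, with generic stabilizer $\mathbb G_m$;
- $SO_2$ acts by rotations, with generic stabilizer $\{\pm1\}$.

In each case the open orbit has a rational point. Its complement is fixed, and is either two rational points or $\operatorname{Spec}k'$.

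Applying these actions to one factor at a time, we obtain subgroups $T=T_0\supset T_1\supset\dots\supset T_r=\{\pm1\}^b$ and cofiber sequences
$$\mathbf K'(T_j,V_k\times Z_j)\to\mathbf K'(T_j,V_k\times\mathbb P^1)\to\mathbf K'(T_{j+1},V_k),$$
where $Z_j$ is the complement of the open orbit. The first two terms have $\lambda\le\lambda^{T_j}$, and the same holds over $k'$. By (1.2), $\lambda^{T_{j+1}}\le\lambda^{T_j}+1$.

Finally $T_r$ acts trivially on $V_k$, so $\mathbf K(V_k)$ is a summand of $\mathbf K'(T_r,V_k)$. ∎

**Proposition 3.3.** *We have $\lambda(V_k)\le r+\sup_D\lambda(D)$. Here $D$ runs over the endomorphism rings of simple equivariant vector bundles on homogeneous spaces of $G_F$, with $F/k$ finitely generated of transcendence degree at most $\mu$.*

*Proof:* On a homogeneous space $O$, every equivariant coherent sheaf is a vector bundle, and hence has finite length. Dévissage [Q, §5] gives $\mathbf K'(G_F,O)\simeq\bigvee\mathbf K(D)$, with one summand for each simple object. Combine this with 2.3, 3.1 and 3.2. ∎

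Each such $D$ is a finite-dimensional division algebra over $F$, since $D\otimes_F\bar F$ acts faithfully on a geometric fiber.

## §4. The main theorem

**Main Theorem 4.1.** *Let a connected linear algebraic group $G$ over $\mathbb R$ act on a smooth real variety $V$. In each case below, the map*
$$\alpha_n\colon K_n(V;\mathbb Z/m)\to KR^{-n}(V(\mathbb C);\mathbb Z/m)$$
*is bijective for $n\ge n_0$ and injective for $n=n_0-1$.*

| | $n_0$ | hypothesis |
|---|---|---|
| (a) | $e$ | none |
| (a′) | $e-1$ | $m$ is odd, or $G$ is quasi-split |
| (b) | $\mu+3r-1$ | none |
| (b′) | $\mu+2r-1$ | $m$ is odd |
| (b″) | $\mu+r-1$ | $m$ is prime to the order of $W$ |
| (c) | $r$ | $G(\mathbb C)$ has finitely many orbits on $V(\mathbb C)$ |

*If $G$ is reductive, (a) and (a′) also hold for singular $V$.*

Parts (b), (b′) and (b″) rely on theorem 5.1. That result is purely algebraic, and is proved independently in the next section.

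*Proof:* We may assume $m=p^\nu$. By 1.3 we must show that $\lambda(V)\le n_0+1$.

Part (a) follows from 2.1 and 2.4, since $\operatorname{td}\mathbb R(Q)=1$. For (a′), apply 2.4 with $k=\mathbb R$ if $G$ is quasi-split. If $p$ is odd, apply it with $k=\mathbb C$ and use 2.1.

Suppose that $G$ is solvable. Then it is quasi-split, and $U$ is normal of codimension $r$. The union of the $U$-orbits of dimension $s$ is $G$-stable, and its $G$-orbits have dimension at most $s+r$. Thus $e\le\mu+r$, and (a′) implies all the remaining cases. We may therefore assume that $r\ge1$ and that $|W|$ is even. We also make reduction 3.0.

Let $D$ be one of the algebras in 3.3. Its center has transcendence degree at most $\operatorname{td}k+\mu$ over $\mathbb R$. By 5.1(i) and 1.4,
$$\lambda(V_k)\le r+(\operatorname{td}k+\mu)+(2r-1)\le\mu+3r.$$
With 2.1, this proves (b).

For odd $p$ we need only $k=\mathbb C$, and then $G_F$ is split. Using 5.1(ii) and 5.1(iii) in the same way gives (b′) and (b″).

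In case (c) we have $\mu=0$, so the center of $D$ is a finite extension of $k$. Its Brauer group is trivial. Hence $D$ is a field and $\lambda(D)\le1$. Now 3.3 and 2.1 give $\lambda(V)\le r+1$.

Finally, let $G$ be reductive and $V$ arbitrary. We use the theorem of Vinberg and Knop [Kn, §2]: if $X$ is an irreducible complex $G$-variety and $Y$ is an irreducible subvariety stable under the Borel subgroup containing $U$, then
$$\operatorname{tr.deg}\mathbb C(Y)^U\le\operatorname{tr.deg}\mathbb C(X)^U.$$
The loci of constant $U$-orbit dimension are stable under that Borel subgroup. So the modality of $U$ on $X$ equals $\operatorname{tr.deg}\mathbb C(X)^U$, which is an equivariant birational invariant.

Choose an equivariant resolution $\tilde V\to V$ which is an isomorphism off the singular locus $Z$ [Kol], and let $\tilde Z$ be the reduced inverse image of $Z$. The modality of $U$ on each of $\tilde V,Z,\tilde Z$ is at most $e$. In characteristic zero, $\mathbf K/p$ agrees with homotopy K-theory mod $p$, and so satisfies cdh descent [Ha]. Thus $C(\mathbf K(V))$ is the homotopy pullback of the corresponding spectra for $\tilde V,Z,\tilde Z$. Parts (a) and (a′) follow by induction on $\dim V$. ∎

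**Corollary 4.2.** *Let $X$ be a homogeneous space of a compact connected Lie group of rank $r$, and let $\mathbb R[X]$ be its ring of representative functions. For every $m$,*
$$K_n(\mathbb R[X];\mathbb Z/m)\cong KO^{-n}(X;\mathbb Z/m),\qquad n\ge r.$$
*If $X$ is a symmetric space for this group, the same holds for $n\ge\operatorname{rank}X$.*

*Proof:* The variety $V=\operatorname{Spec}\mathbb R[X]$ is homogeneous. By Mostow's decomposition, $V(\mathbb C)$ is a vector bundle over $X$ on which conjugation acts by $-1$. Hence $KR^*(V(\mathbb C))=KO^*(X)$, and 4.1(c) applies. A symmetric variety has an open Borel orbit, and $e$ equals its rank. So 4.1(a) gives the second assertion. ∎

For instance, the Grassmannian of $s$-planes in $\mathbb R^N$ has dimension $s(N-s)$, but the isomorphism holds for $n\ge\min(s,N-s)$.

The next result identifies what is needed to reduce the coefficient of $r$ to one at every prime. We do not know whether its two conditions hold. Compare the discussion of Severi–Brauer bundles in [AE, §1.5].

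**Proposition 4.3.** *For a fixed prime $p$, the following are equivalent.*

*(1) There is a constant $c$ such that $\lambda(V)\le\mu+r+c$ for all $G$ and all smooth $G$-varieties $V$.*

*(2) There is a constant $c$ such that $\lambda(D)\le\operatorname{td}F+c$ for every central division algebra $D$ over every finitely generated field $F\supset\mathbb R$.*

*Proof:* By 2.1 and 3.3, (2) implies (1) with constant $c+1$.

Assume (1). Extend $D$ to an Azumaya algebra $\mathcal A$ of degree $N$ on a smooth model $X$ of $F$, and let $V\to X$ be the associated $PGL_N$-torsor. Here $\mu=\dim X$ and $r=N-1$. If $T$ is the diagonal torus, $V/T$ is obtained from the Severi–Brauer scheme of $\mathcal A$ by iterated projective and affine bundles. So $\mathbf K(X,\mathcal A)$ is a summand of $\mathbf K(V/T)$ [Q, §8].

The map $V\to V/T$ is a composite of $r$ torsors under $\mathbb G_m$. For such a torsor $Y'\to Y$, with line bundle $\mathcal L$, the spectrum $\mathbf K(Y')$ is the cofiber of $1-[\mathcal L]$ on $\mathbf K(Y)$. This endomorphism is nilpotent, so it has a nonzero kernel on the top homotopy group of $C(\mathbf K(Y))$. Hence $\lambda(Y')=\lambda(Y)+1$.

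It follows that $\lambda(\mathbf K(X,\mathcal A))\le\lambda(V)-r\le\dim X+c$. Shrinking $X$ gives (2). ∎

## §5. Division algebras on homogeneous spaces

**Theorem 5.1.** *Let $G$ be a connected quasi-split linear group of rank $r\ge1$ over a field $F$ of characteristic zero. Let $D$ be the endomorphism ring of a simple equivariant vector bundle $\mathcal E$ on a homogeneous space $O$ of $G$.*

*Then there are a finite extension $F_1$ of the center of $D$, of degree prime to $p$, and a geometrically unirational $F_1$-variety $Y$, such that $D_{F_1(Y)}$ has index prime to $p$. One can arrange that:*

*(i) $\dim Y\le2r-1$;*

*(ii) $\dim Y\le r$, if $G$ is split and $p$ is odd;*

*(iii) $\dim Y=0$, if $G$ is split and $p$ does not divide $|W|$.*

If $Z$ is the center of $D$, we may regard $\mathcal E$ as a simple bundle on $O_Z$ with the same endomorphism ring. So we assume that $D$ is central over $F$, of degree $t$.

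Put $\Gamma=\operatorname{Gal}(\bar F/F)$. Give $G(\bar F)\rtimes\Gamma$ the product topology, with $G(\bar F)$ discrete.

**Definition 5.2.** A *model* for $D$ consists of a compact subgroup $\Lambda\subset G(\bar F)\rtimes\Gamma$ and a finite-dimensional $\bar F$-vector space $M$, subject to the following conditions.

1. The image of $\Lambda$ in $\Gamma$ is $\operatorname{Gal}(\bar F/F_1)$, with $[F_1:F]$ finite and prime to $p$.
2. $M$ is a $D\otimes_F\bar F$-module, with a semilinear action of $\Lambda$ which has open stabilizers and commutes with $D$.
3. As a representation of the finite group $H=\Lambda\cap G(\bar F)$, we have $M\cong\sigma^{\oplus ta}$, with $\sigma$ irreducible and $a$ prime to $p$.

**Lemma 5.3.** *There is a model with $F_1=F$ and $a=1$.*

*Proof:* Fix $o\in O(\bar F)$. Let $J\subset G_{\bar F}$ and $\Omega\subset G(\bar F)\rtimes\Gamma$ be its stabilizers. Then $\Omega$ is an extension of $\Gamma$ by $J(\bar F)$. It acts semilinearly on the fiber $\mathcal E_o$, with open stabilizers and commuting with $D$.

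The socle of $\mathcal E_{\bar F}$ descends to $F$, so $\mathcal E_{\bar F}$ is semisimple. Its endomorphism ring is $M_t(\bar F)$. Hence $\mathcal E_o\cong\rho^{\oplus t}$ for an irreducible representation $\rho$ of $J$.

Choose a maximal torus and Borel subgroup $S\subset B$ of $J^0$, and let $B_u$ be the unipotent radical of $B$. Let $J'\subset J$ and $\Omega'\subset\Omega$ be the normalizers of the pair $(S,B)$. Such pairs are conjugate under $J^0$, so $J=J^0J'$ and $\Omega'$ maps onto $\Gamma$. Set $M=(\mathcal E_o)^{B_u}$. It is stable under $\Omega'$ and $D$.

The restriction of $\rho$ to $J^0$ is semisimple. By highest weight theory, its submodules correspond bijectively to the $S$-stable subspaces of $\sigma=\rho^{B_u}$. Since $J=J^0J'$, it follows that $\sigma$ is irreducible under $J'$. The identity component of $J'$ is a Cartan subgroup $S\times U'$, and $U'\subset B_u$ acts trivially on $M$.

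The group $\Pi=\Omega'/(S\times U')(\bar F)$ is profinite, being an extension of $\Gamma$ by a finite group. Let $S_{\rm tors}$ be the torsion subgroup of $S(\bar F)$. The nilpotent group $(S\times U')(\bar F)/S_{\rm tors}$ has uniquely divisible lower central quotients. These are discrete $\Pi$-modules with vanishing continuous $H^2$. Lifting one step at a time, we get a continuous homomorphic section of $\Omega'/S_{\rm tors}\to\Pi$.

Lift this section to a continuous map $s\colon\Pi\to\Omega'$. Its cocycle takes finitely many values, all in $S_{\rm tors}$. For sufficiently divisible $n$, therefore, $\Lambda_n=S[n]\,s(\Pi)$ is a compact subgroup mapping onto $\Gamma$.

The finite groups $H_n=\Lambda_n\cap J'(\bar F)$ form a directed system. Their union contains $S_{\rm tors}$ and meets every component of $J'$, so it is dense in $J'/U'$. Consequently some $H_n$ spans $\operatorname{End}(\sigma)$, and $(\Lambda_n,M)$ is the required model. ∎

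**Lemma 5.5.4-free form.** *There is a model with $\dim\sigma=1$ in which $\Lambda$ has an open normal subgroup $\Lambda_0=\{1\}\times\operatorname{Gal}(\bar F/L)$ with supersolvable quotient.* We refer to this statement as lemma 5.4.

*Proof:* Start with the model of 5.3. The open subgroup $\Lambda\cap(\{1\}\times\Gamma)$ contains an open normal subgroup $\Lambda_0$ of $\Lambda$, necessarily of the stated form. We may assume that $L$ contains the $|H|$-th roots of unity. Put $\Phi=\Lambda/\Lambda_0$; it contains $H$ as a normal subgroup.

The normal subgroups $\Lambda_0$ and $H$ meet trivially, so they commute. Hence $\Lambda_0$ preserves the isotypic components of $M$ for every subgroup of $H$. All the subgroups of $\Lambda$ chosen below will therefore contain $\Lambda_0$.

Solomon's induction theorem [I, 8.10] writes the trivial character of $\Phi$ as $\sum_i n_i\operatorname{Ind}_{\Phi_i}^\Phi1$, with $n_i\in\mathbb Z$. Here each $\Phi_i$ has a cyclic normal subgroup with quotient of prime power order, and so is supersolvable.

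Put $H_i=H\cap\Phi_i$. The $H$-set $\Phi/\Phi_i$ has $[\Phi:H\Phi_i]$ orbits, whose stabilizers are $\Phi$-conjugates of $H_i$. The number
$$\dim\operatorname{End}_{H_i}(\sigma)=t^{-2}\dim\operatorname{End}_{H_i}(M)$$
is unchanged by such conjugation. Restricting Solomon's identity to $H$ and pairing it with $\operatorname{End}(\sigma)$ gives
$$1=\sum_i n_i\,[\Phi:H\Phi_i]\,\dim\operatorname{End}_{H_i}(\sigma).$$
Choose $i$ whose term is prime to $p$, and write $\sigma|_{H_i}=\bigoplus_\tau\tau^{\oplus a_\tau}$. Then $\sum a_\tau^2$ is prime to $p$.

The group $\Phi_i$ permutes the $H_i$-isotypic components of $M$, preserving the $a_\tau$. So for some $\tau$, both $a_\tau$ and the size of its orbit are prime to $p$. Replace $M$ by its $\tau$-component, $\Phi$ by the stabilizer of that component in $\Phi_i$, and $\Lambda$ by the inverse image of this stabilizer. This is a model with $a=a_\tau$ and $\Phi$ supersolvable.

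Suppose that $\dim\sigma>1$ in the new model. The elements of $H$ acting as scalars form a proper subgroup $A_0$ of $H$, normal in $\Phi$. By supersolvability there is a normal subgroup $A$ of $\Phi$ with $A_0\subset A\subset H$ and $A/A_0$ of prime order. Its image in $GL(M)$ is abelian and not scalar.

The eigenspaces of $A$ are permuted by $\Phi$, and transitively by $H$. Pass to one eigenspace and its stabilizer. By Clifford's theorem this is again a model, with the same $F_1$ and $a$ and with smaller $\dim\sigma$. We repeat until $\dim\sigma=1$. ∎

**Lemma 5.5.** *Let $(\Lambda,M)$ be a model with $\dim\sigma=1$. Suppose that $\Lambda$ acts with open stabilizers on the function field of a rational $\bar F$-variety $\tilde Y$, extending its action on $\bar F$. Let $A\subset H$ be the kernel of this action.*

*Then the fixed field is $F_1(Y)$ for a geometrically unirational $F_1$-variety $Y$ of dimension $\dim\tilde Y$. If $A=1$, or if $p$ is odd and $A$ is killed by 2, then $D_{F_1(Y)}$ has index prime to $p$.*

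*Proof:* Extending the fixed field from $F_1$ to $\bar F$ gives $\bar F(\tilde Y)^H$. This proves the first assertion. Moreover $\bar F(\tilde Y)$ is Galois over $F_1(Y)$ with group $\Lambda/A$.

If $A=1$, Galois descent shows that $(M\otimes_{\bar F}\bar F(\tilde Y))^\Lambda$ is a $D_{F_1(Y)}$-module of dimension $ta$. The dimension of any such module is a multiple of $t$ times the index. So the index divides $a$.

If $A$ is killed by 2, it acts on $M$ by signs, and hence trivially on $M\otimes M$. The same argument shows that the index of $(D\otimes D)_{F_1(Y)}$ divides $a^2$. For odd $p$ this suffices, since index and period have the same prime factors. ∎

*Proof of 5.1:* Take the model of 5.4. The finite group $H$ meets the unipotent radical of $G$ trivially. Dividing by that radical, we may assume that $G$ is reductive; the space $O$ plays no further role.

A finite supersolvable group of automorphisms of a reductive Lie algebra in characteristic zero stabilizes a Cartan subalgebra [BM]. (One inducts using a normal subgroup of prime order. Its fixed subalgebra is reductive, and the centralizer of a Cartan subalgebra of the fixed subalgebra is a Cartan subalgebra.)

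Apply this to $\Lambda/\Lambda_0$ acting on $\mathfrak g_L$, viewed as a Lie algebra over $F$. The resulting subalgebra is its own centralizer, so it is an $L$-subspace and a Cartan subalgebra over $L$. Extending scalars gives a $\Lambda$-stable Cartan subalgebra $\mathfrak t\subset\mathfrak g_{\bar F}$.

*(i)* Since $G$ is quasi-split, $\mathfrak g$ contains a principal $\mathfrak{sl}_2$-triple $(x_+,h,x_-)$ over $F$. Let $\Sigma=x_++\ker(\operatorname{ad}x_-)$ be Kostant's slice. It consists of regular elements, maps isomorphically to $\mathfrak g/\!/G$, and meets every regular orbit exactly once [Ko]. Define
$$\tilde Y=\{(u,y)\in G_{\bar F}\times\mathfrak t^{\rm reg}:\operatorname{Ad}(u)y\in\Sigma\}.$$
This is a torsor over $\mathfrak t^{\rm reg}$ under the maximal torus with Lie algebra $\mathfrak t$. It is therefore rational of dimension $2r$.

Because $\Sigma$ is defined over $F$, the group $\Lambda$ acts semilinearly on $\tilde Y$ by
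$$(g,\gamma)\cdot(u,y)=\bigl(\gamma(u)g^{-1},\ \operatorname{Ad}(g)\gamma(y)\bigr).$$
The subgroup $H$ acts freely. So 5.5 applies, and gives $Y=\tilde Y/\Lambda$ of dimension $2r$.

To remove one dimension, let $\chi\colon\mathbb G_m\to G$ be the cocharacter with differential $h$. The maps $z^{-2}\operatorname{Ad}\chi(z)$ preserve $\Sigma$. Hence
$$z\cdot(u,y)=(\chi(z)u,\ z^{-2}y)$$
defines an action on $\tilde Y$, which descends to a nontrivial action of $\mathbb G_m$ on $Y$. By [Ro], $F_1(Y)$ is purely transcendental of degree one over the invariant field $F_1(Y')$. Such an extension preserves the index, and $Y'$ is geometrically unirational of dimension $2r-1$. This proves (i).

*(ii)* Let $T$ be a split maximal torus of $G$, with normalizer $N$. After conjugating $\Lambda$ by an element of $G(\bar F)$, we may assume that $\mathfrak t=\operatorname{Lie}T_{\bar F}$. Then $\Lambda\subset N(\bar F)\rtimes\Gamma$.

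Tits [Ti] constructs a finite subgroup $\tilde W\subset N(F)$ which maps onto $W$, with $\tilde W\cap T$ killed by 2. The variety $\tilde Y=(N/\tilde W)_{\bar F}$ is a torus of dimension $r$, and $\Lambda$ acts on it by $(n,\gamma)y=n\gamma(y)$.

The kernel of the action of $N$ is a finite normal subgroup contained in $\tilde W$. It centralizes $T$, so it lies in $\tilde W\cap T$. Now apply 5.5.

*(iii)* Keep the notation of (ii). Since $\Gamma$ acts trivially on $W$, there is a homomorphism $\Lambda\to W$. Its kernel has index prime to $p$, and together with $M$ it is still a model with $\dim\sigma=1$. So we may assume that $\Lambda\subset T(\bar F)\rtimes\Gamma$.

Apply 5.5 with $\tilde Y=T_{\bar F}$. The quotient $Y$ is a torsor under the split torus $T/H$, and is rational over $F_1$ by Hilbert's Theorem 90. Thus $D_{F_1}$ itself has index prime to $p$. ∎

## §6. Descent from $\mathbb C$ to $\mathbb R$

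No group action is assumed in this section. The argument rests on the relation $\eta^3=0$ in $KO$, which also underlies Atiyah's splitting [A, 3.8]. Write $S_d$ for the affine real sphere $\sum_{j=0}^dx_j^2=1$.

**Theorem 6.1.** *Let $V$ be a smooth real variety. Suppose that, for every prime $p$ dividing $m$, the map*
$$K_n(V_{\mathbb C};\mathbb Z/p)\to KU^{-n}(V(\mathbb C);\mathbb Z/p)$$
*is bijective for $n\ge c-1$ and injective for $n=c-2$. Then for every $n\ge c+1$, the map $\alpha_n$ with coefficients $\mathbb Z/m$ is a split surjection, and its kernel is killed by 2.*

*Proof:* We may assume $m=p^\nu$. The hypothesis says that $\lambda(V_{\mathbb C})\le c$. An element of $\ker\alpha_n$ therefore restricts to zero on $V_{\mathbb C}$, and the transfer shows that it is killed by 2.

The circle $S_1$ is the complement of a complex point in $\mathbb P^1$. Put $\xi=[\mathcal O(1)]-1\in K_0(S_1)$. For smooth $X$, localization and the projective bundle theorem give a cofiber sequence
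$$\mathbf K(X_{\mathbb C})\to\mathbf K(X)\vee\mathbf K(X)\xrightarrow{(1,\xi)}\mathbf K(X\times S_1).$$
Iterating three times gives a map
$$\theta\colon\bigvee_{I\subset\{1,2,3\}}\mathbf K(V)\to\mathbf K(V\times S_1\times S_1\times S_1),$$
whose $I$-th component is multiplication by $\prod_{i\in I}\xi_i$.

The fiber $E$ of $\theta$ is an iterated extension of copies of $\mathbf K(V_{\mathbb C}\times\mathbb G_m^j)$, for $j=0,1,2$. By the fundamental theorem, $\lambda(E)\le c+2$. Let $q\colon E\to\mathbf K(V)$ be the projection to the summand $I=\{1,2,3\}$.

The Real space $S_1(\mathbb C)$ retracts onto its real circle, and $\xi$ has rank zero. So $\alpha(\xi_1\xi_2\xi_3)$ comes from $\widetilde{KO}^0(S^3)=0$. Since $\alpha$ is multiplicative, 1.3(a) shows that the corresponding component of $\theta_{KU}/m$ is null. Hence $q_{KU}/m$ has a section.

For $n\ge c+1$, the composite
$$KR^{-n}(V(\mathbb C);\mathbb Z/m)\to\pi_n(E_{KU}/m)\cong\pi_n(E/m)\xrightarrow{\,q\,}K_n(V;\mathbb Z/m)$$
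is a section of $\alpha_n$. ∎

For example, if $V_{\mathbb C}$ is paved by affine spaces then we may take $c=0$. In that case $KR^{-n}(V(\mathbb C);\mathbb Z/m)$ is a direct summand of $K_n(V;\mathbb Z/m)$ for all $n\ge1$, whatever the dimension of $V$.

## Appendix A. Calculations

Here we prove the assertions of optimality. We use the splitting $\mathbf K(X\times\mathbb G_m)\simeq\mathbf K(X)\vee\mathbf K(X)[1]$ for smooth $X$, which shifts any failure of the comparison up by one degree.

**Example A.1.** Regard the complex torus $V=\mathbb G_{m,\mathbb C}^d$ as a real variety. We have $K_{-2}(\mathbb C;\mathbb Z/p)=0$ and $\pi_{-2}(KU/p)\ne0$. So $\alpha_{d-2}$ is not surjective for $V$, at any prime.

Let $G=\mathbb G_m^r$ act on $r$ of the coordinates. Then $e=\mu+r=d$. Thus the bounds in 1.1, 4.1(a′) and 4.1(b″) cannot be lowered.

From now on $p=m=2$. For a smooth real variety $X$ and an $\mathbb R$-algebra $A$, write $\mathbf K(X,A)$ for the K-theory of $\mathcal O_X\otimes A$.

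**Lemma A.2.** *If $\{A,A'\}=\{\mathbb R,\mathbb H\}$, there is a cofiber sequence*
$$\mathbf K(X,A')\to\mathbf K(X,A)\vee\mathbf K(X_{\mathbb C})\to\mathbf K(X\times S_2,A).$$

*Proof:* The sphere $S_2$ is the complement of $Q$ in the quadric $\bar S\colon x^2+y^2+z^2=w^2$, whose even Clifford algebra is $M_2(\mathbb C)$. Swan's decomposition of the K-theory of a quadric [Sw] gives
$$\mathbf K(X\times Q,A)\simeq\mathbf K(X,A)\vee\mathbf K(X,A'),$$
$$\mathbf K(X\times\bar S,A)\simeq\mathbf K(X,A)\vee\mathbf K(X,A)\vee\mathbf K(X_{\mathbb C}).$$
The copies of $\mathbf K(X,A)$ correspond to $\mathcal O_Q$ in the first line, and to $\mathcal O$ and $\mathcal O(-1)$ in the second. Since $[\mathcal O_Q]=[\mathcal O]-[\mathcal O(-1)]$, one copy cancels in the localization sequence. ∎

**Proposition A.3.** *Let $X_j$ be the product of $j$ copies of $S_2$. Then $\lambda((X_j)_{\mathbb C})=0$ for all $j$, but $\lambda(X_j)=j+1$ for odd $j$.*

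*Proof:* The complexification of $X_j$ is an affine bundle over $(\mathbb P^1)^j$. This gives the first assertion.

Next, $\lambda(\mathbb R)\le0$ and $\lambda(Q)\le1$ by 1.1. The group $K_{-1}(Q;\mathbb Z/2)$ vanishes. By [A, 3.8], however, $KR^1(Q(\mathbb C);\mathbb Z/2)$ is nonzero, since $KR^2(Q(\mathbb C))\cong KO^2\oplus KO^6=\mathbb Z/2$. As $\mathbf K(Q)\simeq\mathbf K(\mathbb R)\vee\mathbf K(\mathbb H)$, we get $\lambda(\mathbb H)=1$.

Put $A_j=\mathbb H$ for even $j$ and $A_j=\mathbb R$ for odd $j$. We claim that
$$\lambda(\mathbf K(X_j,A_j))=j+1,\qquad\lambda(\mathbf K(X_j,A_{j+1}))\le j.$$
We have just proved this for $j=0$. Assume it for $j$, and apply A.2 with $X=X_j$.

For $A=A_{j+1}$, the first term has $\lambda=j+1$ and the second has $\lambda\le j$. By (1.2) the third has $\lambda=j+2$.

For $A=A_j$, the first term has $\lambda\le j$ and the second has $\lambda=j+1$. So the third has $\lambda\le j+1$. This proves the claim for $j+1$. ∎

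**Example A.4.** (a) We have $\lambda(S_2)=2$ and $K_{-1}(S_2;\mathbb Z/2)=0$, so $\alpha_0$ is not surjective for $S_2$. Hence $\alpha_c$ is not surjective for $V=S_2\times\mathbb G_m^c$. Since $\lambda(V_{\mathbb C})=c$, the bound in 6.1 is optimal.

The group $SO_3\times\mathbb G_m^c$ acts transitively on $V$, with $e=r=c+1$. So 4.1(a) and 4.1(c) are optimal. Letting only some of the factors $\mathbb G_m$ act shows that, for any $\mu\ge0$ and $r\ge1$, no general bound below $\mu+r$ is possible at the prime 2.

(b) Let $j\ge3$ be odd. By A.3, $\pi_{j-1}C(\mathbf K(X_j))\ne0$. By 6.1, $\alpha_{j-1}$ is surjective for $X_j$. Therefore $\alpha_{j-2}$ is not injective, although the complex comparison map is bijective in all degrees $n\ge-1$.

Thus no bound on the complex range alone can bound the real range of injectivity. Since $SO_3^j$ acts transitively on $X_j$ with $e=r=j$, the injectivity assertions in 4.1(a) and 4.1(c) are also optimal.

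*Remark A.4.1.* Corollary 4.2 gives $K_n(S_d;\mathbb Z/m)\cong KO^{-n}(S^d;\mathbb Z/m)$ for all $d\ge1$, all $m$ and all $n\ge1$. In [KW, A.1] this is stated for $m=2^\nu$ and $n\ge0$. Example A.4(a) shows that $n=0$ must be excluded there. Indeed, $K_0(S_2;\mathbb Z/2)$ has order 4, while $KO^0(S^2;\mathbb Z/2)$ has order 8.

## References

[A] M. Atiyah, *K-theory and reality*, Quart. J. Math. 17 (1966), 367–386.

[AE] N. Addington and E. Elmanto, *The Lichtenbaum–Quillen dimension of complex varieties*, arXiv:2312.06930.

[BM] A. Borel and G. D. Mostow, *On semi-simple automorphisms of Lie algebras*, Ann. of Math. 61 (1955), 389–405.

[Bo] A. K. Bousfield, *The localization of spectra with respect to homology*, Topology 18 (1979), 257–281.

[CGR] V. Chernousov, P. Gille and Z. Reichstein, *Resolving G-torsors by abelian base extensions*, J. Algebra 296 (2006), 561–581.

[Ha] C. Haesemeyer, *Descent properties of homotopy K-theory*, Duke Math. J. 125 (2004), 589–620.

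[I] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.

[KL] D. Kazhdan and G. Lusztig, *Proof of the Deligne–Langlands conjecture for Hecke algebras*, Invent. Math. 87 (1987), 153–215.

[Kn] F. Knop, *On the set of orbits for a Borel subgroup*, Comment. Math. Helv. 70 (1995), 285–309.

[Ko] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963), 327–404.

[Kol] J. Kollár, *Lectures on Resolution of Singularities*, Ann. of Math. Studies 166, 2007.

[Kr] A. Krishna, *The completion problem for equivariant K-theory*, arXiv:1201.5766.

[KSW] M. Karoubi, M. Schlichting and C. Weibel, *The Witt group of real algebraic varieties*, J. Topology 9 (2016), 1257–1302; arXiv:1506.03862.

[KW] M. Karoubi and C. Weibel, *Algebraic and Real K-theory of Real varieties*, Topology 42 (2003), 715–742; arXiv:math/0509412.

[Me] A. Merkurjev, *Comparison of the equivariant and the ordinary K-theory of algebraic varieties*, St. Petersburg Math. J. 9 (1998), 815–850.

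[Pa] I. Panin, *On the algebraic K-theory of twisted flag varieties*, K-Theory 8 (1994), 541–585.

[Q] D. Quillen, *Higher algebraic K-theory: I*, Lecture Notes in Math. 341, Springer, 1973.

[Ro] M. Rosenlicht, *Some basic theorems on algebraic groups*, Amer. J. Math. 78 (1956), 401–443.

[RØ] A. Rosenschon and P. A. Østvær, *The homotopy limit problem for two-primary algebraic K-theory*, Topology 44 (2005), 1159–1179.

[Se] J.-P. Serre, *Galois Cohomology*, Springer, 1997.

[Sp] T. A. Springer, *Nonabelian $H^2$ in Galois cohomology*, Proc. Sympos. Pure Math. 9 (1966), 164–182.

[St1] R. Steinberg, *Regular elements of semisimple algebraic groups*, Publ. Math. IHÉS 25 (1965), 49–80.

[St2] R. Steinberg, *On a theorem of Pittie*, Topology 14 (1975), 173–177.

[Sw] R. Swan, *K-theory of quadric hypersurfaces*, Ann. of Math. 122 (1985), 113–153.

[Th] R. Thomason, *Algebraic K-theory of group scheme actions*, Ann. of Math. Studies 113 (1987), 539–563.

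[Ti] J. Tits, *Normalisateurs de tores I*, J. Algebra 4 (1966), 96–116.
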